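# Rate processes with arbitrary stationary dynamical disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

Electron transfer with a fluctuating rate is studied for arbitrary stationary fluctuations, without a Markov or renewal assumption. For rates between $k_2$ and $k_1$, the departures from the quasi-static and fast modulation regimes are determined by autocorrelation functions at the single Laplace argument $\sqrt{k_1k_2}$, up to the best possible factor $\sqrt{k_1/k_2}$. At bounded contrast $k_1/k_2$ this gives necessary and sufficient criteria for both regimes. At large contrast a further effect appears. An ergodic two-state process can share its mean residence times and all its two-time probabilities with a rapidly switching Markov process, and still have an arbitrarily longer mean transfer time. The largest possible delay is found asymptotically. For fast switching it equals $p(1-p)\tau_{corr}\ln(k_1/k_2)/[-\ln\cos(\pi p/2)]$, where $p$ is the occupancy of the fast state and $\tau_{corr}$ is the autocorrelation time. The same law holds for every convex integrable autocorrelation function with finite initial slope.

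## I. Introduction

Many reactions in macromolecules have rates that depend on a slowly changing conformation [1,2]. A standard example is unidirectional electron transfer (ET) in a flexible donor-acceptor complex, where the donor population obeys

$$\dot p_D(t)=-k(t)\,p_D(t),\qquad p_D(0)=1, \tag{1}$$

with a random rate $k(t)$. Rapid fluctuations are expected to give exponential decay with the mean rate (fast modulation). Slow ones should give a mixture of exponentials (quasi-static disorder).

Goychuk [3] averaged Eq. (1) exactly over stationary renewal fluctuations and found that short mean residence times (MRTs) do not ensure fast modulation. Bursting dynamics can make the kinetics quasi-static. He gave a criterion for this effect in two-state models, in terms of the residence time distribution (RTD) of the slow state. He also showed that even an infinite autocorrelation time need not produce it.

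That theory requires independent residence times, as does recent exact work on semi-Markov switching [4]. The Wilemski-Fixman closure [5] uses only two-time information, but is an approximation. The variational bounds of Refs. [6,7] start from a specified conformational dynamics. I know of no optimal bounds in terms of the autocorrelation function that cover all stationary fluctuations.

The aim of this work is to obtain such bounds. The criterion of Ref. [3] is replaced by a sharp two-sided one that needs no model of the fluctuations. The paradox found there is also strengthened: the averaged rate description can fail even when the entire autocorrelation function is that of a fast Markov process. The maximal size of this failure is determined.

Several tools are borrowed. Section II adapts the analytic method for bounding the conductivity of composites [8]. Section III C builds on Joffe's random-frequency construction of pairwise independent variables [9]. Logarithmic anomalies of such variables are known in hashing and for random walks [10]. The constant $-\ln\cos(\pi p/2)$ is familiar from hole probabilities of lattice log-gases and free fermions [11].

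## II. Model and theory

Let $k(t)$ be any measurable stationary process with $0<k_2\le k(t)\le k_1$, where $k_2<k_1$. The number of conformations may be finite or infinite. Put

$$S(t)=\Big\langle e^{-\int_0^t k(t')dt'}\Big\rangle,\qquad \tau_{ET}=\int_0^\infty S(t)\,dt,\qquad \tau_{st}=\langle 1/k\rangle . \tag{2}$$

Jensen's inequality, applied to the ensemble average and to the time average, gives the familiar ordering

$$e^{-\langle k\rangle t}\le S(t)\le\langle e^{-kt}\rangle . \tag{3}$$

Thus $\tau_{ET}-1/\langle k\rangle$ and $\tau_{st}-\tau_{ET}$ are the $L^1$ distances of the whole decay curve from its two limiting forms.

Write $C_X(t)$ for the autocovariance of a process $X$, and denote Laplace transforms by a tilde. Let $s_0=\sqrt{k_1k_2}$ and $\kappa=\sqrt{k_1/k_2}$. The first result is that, for every such process,

$$\kappa^{-1}\tilde C_k(s_0)\le\langle k\rangle-\tau_{ET}^{-1}\le\kappa\,\tilde C_k(s_0), \tag{4}$$

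$$k_2V\le\tau_{st}-\tau_{ET}\le k_1V,\qquad V=C_{1/k}(0)-s_0\tilde C_{1/k}(s_0). \tag{5}$$

All four constants are best possible, as shown in Sec. III A.

To derive these bounds, consider square-integrable functionals of the trajectory, with scalar product $(f,g)=\langle f^*g\rangle$. Time shifts form a unitary group $e^{tG}$. The generator $G$ is skew-adjoint and $G1=0$. If $K$ is multiplication by $k(0)$, then $e^{t(G-K)}1=\exp(-\int_0^tk)$. Hence $\tau_{ET}=(1,(K-G)^{-1}1)$.

Let $\Pi$ project onto functionals of zero mean, and let $\delta k=k-\langle k\rangle$. Splitting the equation $(K-G)u=1$ into its mean and zero-mean parts gives

$$\langle k\rangle-\tau_{ET}^{-1}=\big(\delta k,(\Pi K\Pi-G)^{-1}\delta k\big), \tag{6}$$

where the inverse is taken on the range of $\Pi$.

Now interpolate between a constant rate and the true one:

$$K_z=s_0z^{\beta},\qquad \beta=\frac{\ln[k(0)/s_0]}{\ln\kappa}\in[-1,1],\qquad {\rm Re}\,z>0 .$$

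Then $K_1=s_0$ and $K_\kappa=K$. The real part of $K_z$ is bounded below by a positive number, locally uniformly in $z$. The inverses below therefore exist and are analytic in $z$.

Harnack's inequality states that a function $\Phi$ that is analytic with ${\rm Re}\,\Phi\ge0$ in the right half-plane, and real on the positive axis, satisfies

$$\kappa^{-1}\Phi(1)\le\Phi(\kappa)\le\kappa\,\Phi(1). \tag{7}$$

For Eq. (4), take $\Phi(z)=(\delta k,g)$ with $g=(\Pi K_z\Pi-G)^{-1}\delta k$. Since $(g,Gg)$ is imaginary, ${\rm Re}\,\Phi={\rm Re}(g,K_zg)\ge0$. Also $\Phi(1)=\tilde C_k(s_0)$, and $\Phi(\kappa)$ is given by Eq. (6).

For Eq. (5), put $h=1/k(0)$ and $g=(K_z-G)^{-1}K_zh$, so that $K_z(h-g)=-Gg$. The function

$$\Phi(z)=(h,K_z(h-g))=(h-g,K_z(h-g))-(g,Gg)$$

has nonnegative real part. Here $\Phi(1)=s_0V$ and $\Phi(\kappa)=\tau_{st}-\tau_{ET}$. Equation (7) completes both proofs.

## III. Two-state conformational fluctuations

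Let $k=k_2+\Delta\chi$, where $\Delta=k_1-k_2$ and $\chi\in\{0,1\}$. Put $p=\langle\chi\rangle\in(0,1)$, $q=1-p$ and $c(t)=C_\chi(t)/pq$. For every stationary $\chi$,

$$\tau_{ET}=\frac{qk_1+pk_2+\gamma_{\rm eff}}{k_1k_2+\langle k\rangle\gamma_{\rm eff}}, \tag{8}$$

where the effective switching rate obeys

$$\kappa^{-1}\gamma_0\le\gamma_{\rm eff}\le\kappa\,\gamma_0,\qquad \gamma_0=1/\tilde c(s_0)-s_0 . \tag{9}$$

To see this, let $\sigma=(\chi(0)-p)/\sqrt{pq}$, $g=(\Pi K_z\Pi-G)^{-1}\sigma$ and $\Psi=(\sigma,g)$. We have $\Psi\neq0$, because ${\rm Re}\,\Psi={\rm Re}(g,K_zg)>0$. Write $g=\Psi\sigma+g_\perp$. Both $K_z$ and its adjoint preserve the span of $1$ and $\sigma$, so

$$\Psi^*=|\Psi|^2(\sigma,K_z\sigma)+(g_\perp,K_zg_\perp)-(g,Gg).$$

Consequently $\Phi(z)=1/\Psi-(\sigma,K_z\sigma)$ has nonnegative real part, and $\Phi(1)=\gamma_0$. Define $\gamma_{\rm eff}=\Phi(\kappa)$. Then Eq. (7) gives Eq. (9). Since $(\sigma,K\sigma)=qk_1+pk_2$, Eq. (6) gives Eq. (8).

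The position of the kinetics between its two limits is measured by

$$\Theta=\frac{\tau_{ET}-1/\langle k\rangle}{\tau_{st}-1/\langle k\rangle}=\frac{k_1k_2}{k_1k_2+\langle k\rangle\gamma_{\rm eff}} .$$

With $R=s_0\tilde c(s_0)$, Eq. (9) becomes

$$\frac{\langle k\rangle}{k_1}\,\frac{1-R}{R}\le\frac{1-\Theta}{\Theta}\le\frac{\langle k\rangle}{k_2}\,\frac{1-R}{R}. \tag{10}$$

At bounded contrast, the kinetics therefore becomes quasi-static ($\Theta\to1$) *if and only if* $R\to1$. It approaches fast modulation ($\Theta\to0$) *if and only if* $R\to0$. The relevant quantity is $\tilde c(s_0)$ rather than $\tilde c(0)$, which explains why a divergent autocorrelation time was not decisive in Ref. [3].

### A. Markovian and renewal fluctuations

For alternating renewal fluctuations with RTDs $\psi_{1,2}$ and MRTs $\langle\tau_{1,2}\rangle$, the exact result of Ref. [3] is

$$\tau_{st}-\tau_{ET}=\frac{(k_2^{-1}-k_1^{-1})^2}{\langle\tau_1\rangle+\langle\tau_2\rangle}\,\frac{[1-\tilde\psi_1(k_1)][1-\tilde\psi_2(k_2)]}{1-\tilde\psi_1(k_1)\tilde\psi_2(k_2)} . \tag{11}$$

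Write $\tilde\psi_j(s)=1/[1+s\langle\tau_j\rangle g_j(s)]$ and $\tau_M=q\langle\tau_1\rangle=p\langle\tau_2\rangle$. Comparison with Eq. (8) yields

$$\frac1{\gamma_{\rm eff}}=\tau_M+\frac q{k_1}\Big[\frac1{g_1(k_1)}-1\Big]+\frac p{k_2}\Big[\frac1{g_2(k_2)}-1\Big]. \tag{12}$$

The same expression at $k_1=k_2=s_0$ gives $1/\gamma_0$.

In the Markovian case $g_1=g_2=1$, so $\gamma_{\rm eff}=1/\tau_M$ and

$$\tau_{ET}-1/\langle k\rangle\le(q/p)\,\tau_M \tag{13}$$

for all rates. For $g_1=1$ and $k_2\tau_M\ll1$, the quasi-static condition is $g_2(k_2)\ll pk_1/\langle k\rangle$. This recovers the criterion $g_2\ll1$ of Ref. [3] whenever $pk_1$ is comparable to $\langle k\rangle$.

Equation (12) also shows that the bounds are sharp. Let $\psi_1$ be exponential and $\psi_2$ biexponential with rates $\alpha_{1,2}$. Let the $\alpha_2$ component account for a fixed fraction $g_0\in(0,1)$ of the time spent in state 2. Then

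$$\frac{1-\tilde\psi_2(s)}{s\langle\tau_2\rangle}=\frac{(1-g_0)\alpha_1}{s+\alpha_1}+\frac{g_0\alpha_2}{s+\alpha_2}.$$

Send $\alpha_1\to0$ and $\langle\tau_2\rangle\to0$ at fixed $p$. Then $\alpha_2\to\infty$ and $g_2(s)\to g_0$. Hence $\gamma_{\rm eff}/\gamma_0\to1/\kappa$, while $\gamma_0\to s_0g_0/[p(1-g_0)]$ can take any positive value. Exchanging the two states gives the ratio $\kappa$. Both sides of Eq. (10) are thus optimal for every $p$ and every $R\in(0,1)$.

By Eq. (8), $(\langle k\rangle-\tau_{ET}^{-1})/\tilde C_k(s_0)$ approaches $\gamma_0/\gamma_{\rm eff}$ as $g_0\to1$. Likewise $(\tau_{st}-\tau_{ET})/V$ approaches $s_0\gamma_{\rm eff}/\gamma_0$ as $g_0\to0$. This proves that Eqs. (4) and (5) are optimal too.

### B. Non-Markovian fluctuations with a prescribed autocorrelation function

At large contrast, one value of $\tilde c$ leaves a wide range for $\tau_{ET}$. Suppose instead that the whole autocorrelation function is known. Define

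$$D=\int_0^\infty|C_\chi(t)|\,dt,\qquad L=\ln\frac{\min(\Delta,1/D)}{k_2},\qquad \Lambda=-\ln\cos\frac{\pi p}2 . \tag{14}$$

For two states $D=pq\,\tau_{corr}$, where $\tau_{corr}=\int_0^\infty|c|\,dt$ as in Ref. [3]. The main result has three parts.

**(i)** Let $\chi$ be any stationary process with values in $[0,1]$, mean $p\in(0,1)$ and $0<D<\infty$. If $L\ge1$, then

$$\tau_{ET}-\frac1{\langle k\rangle}\le\frac D\Lambda\,\big(L+B_pL^{2/3}\big), \tag{15}$$

where $B_p$ depends only on $p$. This covers any number of conformations.

**(ii)** Fix $p$ and a convex integrable function $c$ on $[0,\infty)$ with $c(0)=1$ and finite initial slope. Take the supremum over ergodic two-state processes with occupancy $p$ and autocorrelation function exactly $c$. As $L\to\infty$, with $k_1$ and $k_2$ otherwise arbitrary,

$$\boxed{\ \sup\Big(\tau_{ET}-\frac1{\langle k\rangle}\Big)=[1+o(1)]\,\frac{p(1-p)\,\tau_{corr}}{-\ln\cos(\pi p/2)}\;L\ } \tag{16}$$

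The supremum may be restricted to processes with the MRTs $\langle\tau_1\rangle=1/(q|c'(0)|)$ and $\langle\tau_2\rangle=1/(p|c'(0)|)$.

**(iii)** For the same $p$, $c$ and MRTs, some ergodic process has $\tau_{ET}=\infty$ when $k_2=0$.

Part (i) is proved in Appendix B, and parts (ii) and (iii) in Sec. III C.

For $c(t)=e^{-t/\tau_{corr}}$, these processes have the MRTs and all the two-time probabilities of a Markov process. Yet their delay is unbounded, in contrast to Eq. (13). For $p=1/2$ and $k_1\tau_{corr}\le1$, the maximal delay is asymptotically $\frac12\tau_{corr}\log_2(k_1/k_2)$.

There is also an exact threshold. Let $\langle k\rangle\tau_{corr}\to0$ at fixed $p$ and $c$, with $\langle k\rangle\tau_{corr}\ln(k_1/k_2)\to y$. If the contrast diverges, Eq. (16) gives

$$\sup\,\langle k\rangle\tau_{ET}\to1+pq\,y/\Lambda . \tag{17}$$

At bounded contrast $y=0$, and the same limit follows from Eq. (4). The averaged rate description is therefore valid for all these processes *if and only if* $y=0$. The usual condition $\langle k\rangle\tau_{corr}\ll1$ is too weak by a logarithm.

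### C. Extremal non-Markovian model

Let $A_t=\int_0^t\chi\,dt'$. Since $\langle A_t\rangle=pt$,

$$S(t)-e^{-\langle k\rangle t}=e^{-k_2t}\langle\varphi_t(A_t)\rangle,\qquad \varphi_t(A)=e^{-\Delta A}-e^{-\Delta pt}[1-\Delta(A-pt)]\ge0 . \tag{18}$$

It is enough to make $\Pr(A_t=0)$ close to $D/(\Lambda t)$ over a wide range of $t$. This is done in three steps, with a fixed small $\epsilon>0$.

**An uncorrelated sequence with long holes.** Appendix A provides a function $\rho_*$ of period 1, with values in $[0,1]$ and mean $p$, that vanishes on an interval of length $x_0$. Its Fourier coefficients satisfy

$$\sum_{l\ge1}|\rho_l|^2/l\le(1+\epsilon)\Lambda x_0^2 . \tag{19}$$

For a large integer $m$, put

$$v=\frac{pq}m-\frac1{4m^2},\qquad \Omega_0=\epsilon\Lambda x_0^2,\qquad \nu=\frac v{(1+2\epsilon)\Lambda x_0^2},\qquad a_0=\min(p,q).$$

Draw a phase $\phi$ uniformly from $[0,1]$. Independently, choose one of three alternatives for the whole sequence $(r_j)$.

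1. With probability $\nu\,d\Omega$, for $0<\Omega<\Omega_0$, set $r_j=\rho_*(\Omega j+\phi)$.
2. With probability $2a_0^{-2}[v-W(\omega)]\,d\omega$, for $|\omega|<1/2$, set $r_j=p+a_0\cos2\pi(\omega j+\phi)$.
3. With the remaining probability, set $r_j=p$.

Here $W$ is the spectral density, on frequencies modulo 1, contributed by the first alternative. That alternative contributes the covariance

$$\nu\sum_{l\ge1}\frac{|\rho_l|^2}l\int_{-l\Omega_0}^{l\Omega_0}e^{2\pi i\omega j}\,d\omega .$$

The $l$th interval covers each frequency modulo 1 at most $2l\Omega_0+1$ times. Equation (19) and $2\sum_{l\ge1}|\rho_l|^2\le1$ therefore give $W\le v$. The first two alternatives have total probability at most $v(1+2a_0^{-2})$, which is below 1 for large $m$. The construction is thus well defined.

The second alternative contributes the spectral density $v-W$. Hence $(r_j)$ is stationary and uncorrelated, with values in $[0,1]$, mean $p$ and variance $v$. For $J\ge x_0/\Omega_0$, any $J$ consecutive terms vanish with probability at least

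$$\nu\int_0^{\Omega_0}(x_0-J\Omega)_+\,d\Omega=\frac v{2(1+2\epsilon)\Lambda J}. \tag{20}$$

**Pairwise independent bits.** Given $(r_j)$, draw independent integers $Y_j\in[0,m]$ with means $mr_j$, as follows. With probability $\lambda$, $Y_j$ is binomial with parameters $m$ and $r_j$. Otherwise it is $mr_j$ rounded at random to an adjacent integer, without bias.

The unconditional variance of $Y_j$ is affine in $\lambda$. At $\lambda=0$ it is at most $m^2v+1/4=mpq$. At $\lambda=1$ it is $mpq+m(m-1)v$. Choose $\lambda$ so that it equals $mpq$.

Replace each $Y_j$ by a group of $m$ bits containing $Y_j$ ones in uniformly random positions. Each bit has mean $p$. The product of two bits has mean $\langle r_jr_{j'}\rangle=p^2$ if they lie in different groups. It has mean $\langle Y_j(Y_j-1)\rangle/[m(m-1)]=p^2$ if they lie in the same group. The bits $\eta_i$ are therefore pairwise independent.

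Any $n$ consecutive bits meet at most $n/m+2$ groups, and a group is empty when $r_j=0$. By Eq. (20), for large enough $m$ there is an $n_0$ such that

$$\Pr(\eta_{i+1}=\dots=\eta_{i+n}=0)\ge(1-3\epsilon)\frac{pq}{2\Lambda n}\qquad\text{for all } i \text{ and } n\ge n_0 . \tag{21}$$

**Continuous time.** By convexity, $\Pr(\theta>t)=c'(t+)/c'(0)$ defines a positive random duration $\theta$. It satisfies $\langle\theta\rangle=1/|c'(0)|$ and $c(t)=\langle(\theta-t)_+\rangle/\langle\theta\rangle$.

A *block* consists of $N$ cells with one common duration $\theta$. In these cells $\chi$ takes the values $\eta_1,\dots,\eta_N$, which are independent of $\theta$. Concatenate independent blocks, each with a fresh $\theta$ and fresh bits, and take the stationary version. This process is ergodic, because the blocks are independent and identically distributed with finite mean duration.

The block covering the origin has the length-biased law $w(d\theta)=\theta\Pr(d\theta)/\langle\theta\rangle$, and the origin is uniformly placed in it. Note that $\int\theta\,w(d\theta)=2\tau_{corr}$.

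Given the cell boundaries, $\chi(0)$ and $\chi(t)$ are equal if they lie in one cell and independent otherwise. They lie in one cell with probability $\int(1-t/\theta)_+w(d\theta)=c(t)$. The autocorrelation function is thus exactly $c$. Switches in each direction occur with frequency $pq/\langle\theta\rangle$, which gives the stated MRTs.

The interval $[0,t]$ meets at most $t/\theta+2$ cells when it stays within one block. Equation (21) then yields

$$\Pr(A_t=0)\ge(1-3\epsilon)\frac{pq}{2\Lambda t}\int_{\theta\le t/n_0}\frac{(\theta-t/N)_+}{1+2\theta/t}\,w(d\theta).$$

Omitting the term $t/N$ changes the integral by at most $t/N$. The resulting integral increases to $2\tau_{corr}$ as $t\to\infty$. Hence there is a time $t_1$, independent of $N$, such that

$$\Pr(A_t=0)\ge(1-5\epsilon)\frac D{\Lambda t}\qquad\text{for } t_1\le t\le2\epsilon N\tau_{corr}. \tag{22}$$

Choose $N\ge1/(k_2\tau_{corr})$. Choose also $b$, depending on $p$ and $\epsilon$, such that $\varphi_t(0)=1-(1+\Delta pt)e^{-\Delta pt}\ge1-\epsilon$ for $t\ge b/\Delta$. Integrate Eq. (18) from $\max(t_1,b/\Delta)$ to $\epsilon/k_2$, keeping only the event $A_t=0$. This gives

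$$\tau_{ET}-1/\langle k\rangle\ge(1-7\epsilon)\frac D\Lambda\,(L-{\rm const}),$$

where the constant does not depend on $k_1$ or $k_2$. Since $\epsilon$ is arbitrary, this and Eq. (15) prove (ii).

For (iii), draw $N\ge2$ independently for each block, with probability proportional to $(N\ln N)^{-2}$. The mean block duration is finite, so ergodicity, $c$ and the MRTs are unchanged. The block covering the origin now has $N\ge x$ with probability of order $1/\ln x$. At $k_2=0$, Eq. (22) gives $S(t)\ge{\rm const}/(t\ln t)$ for large $t$. The integral of $S$ therefore diverges.

## IV. Summary and conclusions

Equations (4), (5) and (10) characterize the quasi-static and fast modulation regimes for all stationary rate fluctuations of bounded contrast. Their constants cannot be improved. They require only two-time correlations, so no assumption about successive residence times has to be tested.

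At large contrast, Eq. (16) gives the largest delay compatible with a prescribed autocorrelation function. In the examples of Ref. [3], fast modulation breaks down while the autocorrelation time grows far beyond its Markovian value. Here it breaks down with no change in any two-time probability. The cause is a hierarchy of rare inactive periods, each flanked by active periods that compensate for it.

The effect has a diagnostic use. Suppose that $\chi$ is a function of a reversible Markov process and that $c$ is a single exponential. By the spectral theorem, $\chi-p$ is then an eigenfunction of the generator, so $\chi$ is itself Markovian. An exponential autocorrelation function together with a violation of Eq. (13) therefore excludes every hidden Markov scheme with detailed balance.

Equation (16) is a leading-order worst-case law, and its logarithm grows slowly. The extremal processes depend on $k_2$ through the block size, and are not proposed as models of a particular molecule.

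## Appendix A: The optimal hole profile

Let $|\partial|$ be the operator with Fourier symbol $|\omega|$. The harmonic extension of $(b^2-x^2)_+^{1/2}$ to the upper half-plane is ${\rm Re}\,[i(z-\sqrt{z^2-b^2})]$. Its normal derivative gives

$$|\partial|\,(b^2-x^2)_+^{1/2}=1-\frac{|x|}{\sqrt{x^2-b^2}}\,\mathbf 1_{|x|>b}. \tag{A1}$$

Put $b_r=1/\cos(\pi r/2)$ and

$$F(x)=\int_0^p(b_r^2-x^2)_+^{1/2}\,dr .$$

This function is nonnegative, bounded and supported on $[-b_p,b_p]$. Integrating Eq. (A1) over $r$, with $\sin(\pi r/2)$ as the new variable, gives $|\partial|F=p-\rho$. Here $\rho=0$ for $|x|<1$, and

$$\rho(x)=\frac2\pi\arcsin\min\Big(1,\frac{\sin(\pi p/2)}{\sqrt{1-x^{-2}}}\Big)\qquad\text{for }|x|>1 . \tag{A2}$$

Thus $\rho=1$ for $1<|x|\le b_p$. Farther out, $0<\rho-p=O(x^{-2})$. Moreover, $\int(p-\rho)\,dx=0$ and $\|F'\|_2=\|p-\rho\|_2<\infty$.

By Eq. (A1), the pairing of two semicircles through $|\partial|$ equals the area of the smaller one. Therefore

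$$E:=\int F\,|\partial|F\,dx=\pi\int_0^p(p-r)\,b_r^2\,dr=2\int_0^p\tan\frac{\pi r}2\,dr=\frac{4\Lambda}\pi . \tag{A3}$$

It remains to derive Eq. (19). For a function $g$ of period $X$ with Fourier coefficients $g_l$, define the squared seminorm

$$E_X(g)=\frac{X^2}\pi\sum_{l\ge1}\frac{|g_l|^2}l .$$

Take $X$ large and put $\bar\rho(x)=p+\sum_n[\rho(x+nX)-p]$. This function has mean $p$. Parseval's identity gives

$$E_X(\bar\rho)=\sum_n\int F(x)\,[p-\rho(x+nX)]\,dx\le E,$$

because the terms with $n\ne0$ are negative.

Next, restrict $\rho$ to $[-X/2,X/2]$. On $X/4<|x|\le X/2$, add the constant that restores the mean $p$; this constant is $O(X^{-2})$. For large $X$, the periodic extension $\rho_X$ takes values in $[0,1]$ and vanishes on $(-1,1)$.

We have $\rho_X-\bar\rho=O(X^{-2})$ uniformly, so $E_X(\rho_X-\bar\rho)=O(X^{-2})$. Hence $E_X(\rho_X)\le E+O(1/X)$. With $\rho_*(x)=\rho_X(Xx)$ and $x_0=2/X$, Eq. (A3) gives Eq. (19) for large $X$.

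## Appendix B: Proof of the upper bound

Put $T=1/k_2$ and $t_0=\max(1/\Delta,D)$, so that $L=\ln(T/t_0)$. Let $0<\epsilon\le\epsilon_p$, where $\epsilon_p\le p/4$ is sufficiently small. Below, $B$ denotes constants depending only on $p$. We use repeatedly that ${\rm Var}\,A_t\le2Dt$.

**Short and long times.** Taylor's formula gives

$$\varphi_t(A)=\Delta^2(A-pt)^2\int_0^1(1-x)\,e^{-\Delta[(1-x)pt+xA]}\,dx .$$

The integral is at most $1/2$ and decreases with $A$. Also $\varphi_t(0)\le1$. By Eq. (18),

$$S(t)-e^{-\langle k\rangle t}\le\min\Big(1,\ \Delta^2Dt,\ \frac{2D}{p^2t}\,e^{-k_2t}\Big).$$

Times outside $[t_0,T]$ thus contribute at most $BD$ to the delay. Applied to all times, this elementary estimate would give the coefficient $2/p^2$ in place of $1/\Lambda$. That is too large by a factor of at least $\pi^2/4$, so the intermediate times need a finer argument.

**Reduction to holes.** Given $k$, place Poisson points on the line with intensity $k(t)$. Let $U$ be the first positive point, so that $S(t)=\Pr(U>t)$. Let $I$ be the gap between points that contains the origin, and put $M_I=\int_Ik$ and $M_t=\int_0^tk$.

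Given $k$ and $U>t$, the difference $M_I-M_t$ is a sum of two independent unit exponentials. Hence $\Pr(U>t,\,M_I>y\mid k)=H(M_t)$, where

$$H(M)=\begin{cases}e^{-M},&M\ge y,\\ e^{-y}(1+y-M),&M<y.\end{cases}$$

This function is continuously differentiable, with $H(M)\le e^{-M}$ and $0\le H''\le e^{-y}$. Expanding about $\langle M_t\rangle$ with $y=\epsilon\Delta t$ gives

$$\Pr(U>t,\,M_I>\epsilon\Delta t)\le e^{-\langle k\rangle t}+\Delta^2Dt\,e^{-\epsilon\Delta t}.$$

The last term integrates to $D/\epsilon^2$.

Call a gap a *hole* if its length lies in $[t_0,T]$ and the average of $\chi$ over it is at most $\epsilon$. Suppose that $t_0<t<T$, $U>t$ and $M_I\le\epsilon\Delta t$. Then $\int_I\chi\le\epsilon t$, so $I$ is either a hole or longer than $T$.

In the second case, the integral of $\chi$ over $[0,T/2]$ or over $[-T/2,0]$ is at most $pT/4$. By Chebyshev's inequality, this has probability at most $32D/(p^2T)$. Integrating over $t$, we obtain

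$$\tau_{ET}-1/\langle k\rangle\le\langle U\,\mathbf 1_{I\text{ is a hole}}\rangle+BD/\epsilon^2 . \tag{B1}$$

Let the holes be $I_j=(x_j-a_j,x_j+a_j)$. Write $\mathcal M[\cdot]$ for the expected sum over holes with $x_j\in[0,1]$. Campbell's formula [12] states that $\langle\sum_jg_j(0)\rangle=\mathcal M[\int g_j\,dt]$ for any functions $g_j$ that shift together with the process. The first term on the right of Eq. (B1) is therefore $2Z$, where $Z=\mathcal M[a_j^2]<\infty$.

**A test process.** With $F$ from Appendix A, define

$$f_j(t)=a_jF\big((t-x_j)/a_j\big),\qquad f(t)=\max_jf_j(t),$$

and put $f=0$ if there are no holes. The process $f$ is bounded and jointly stationary with $\chi$.

The holes are disjoint, so $\sum_jf_j\mathbf 1_{I_j}\le f\le\sum_jf_j$. Since $p-\chi=p(1-\chi)-q\chi$ and $0\le\chi\le1$,

$$f\,(p-\chi)\ge\sum_jf_j\,\big[p\,\mathbf 1_{I_j}-q\,\mathbf 1_{I_j^c}-\chi\,\mathbf 1_{I_j}\big].$$

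On the support of $F$, the function $p-\rho$ equals $p$ inside $(-1,1)$ and $-q$ outside. The first two terms of the $j$th summand therefore integrate to $a_j^2E$. The last has an integral of modulus at most $2\epsilon a_j^2\|F\|_\infty$. Thus

$$\langle f\,(p-\chi)\rangle\ge(E-B\epsilon)\,Z . \tag{B2}$$

Let $\mu_f$ be the spectral measure of $f$, with total mass $\langle f^2\rangle$. Because $f$ is a maximum,

$$f^2\le\sum_jf_j^2,\qquad [f(t)-f(0)]^2\le\sum_j[f_j(t)-f_j(0)]^2 .$$

Average these inequalities with Campbell's formula. The left side of the second becomes $\int2(1-\cos\omega t)\,d\mu_f$. Integrate it against $dt/(2\pi t^2)$, or divide it by $t^2$ and use Fatou's lemma as $t\to0$. Plancherel's theorem, scaling and $t_0\le2a_j\le T$ then give

$$\int d\mu_f\le\mathcal M[a_j^3]\,\|F\|_2^2\le BTZ,\qquad \int|\omega|\,d\mu_f\le EZ,$$

$$\int\omega^2d\mu_f\le\mathcal M[a_j]\,\|F'\|_2^2\le BZ/t_0 .$$

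For the weight $Q(\omega)=\epsilon/T+|\omega|+\epsilon t_0\omega^2$, it follows that $\int Q\,d\mu_f\le(E+B\epsilon)Z$.

The spectral measure $\mu_\chi$ of $\chi-p$ has density at most $D/\pi$. Splitting the integral at $|\omega|=\epsilon/T$ and $|\omega|=1/(\epsilon t_0)$ yields

$$\int\frac{d\mu_\chi}Q\le\frac{2D}\pi\Big(L+2+2\ln\frac1\epsilon\Big).$$

The Cauchy-Schwarz inequality gives $\langle f(p-\chi)\rangle^2\le\int Q\,d\mu_f\int d\mu_\chi/Q$. Combining it with Eqs. (B2) and (A3),

$$2Z\le(1+B\epsilon)\,\frac D\Lambda\Big(L+2+2\ln\frac1\epsilon\Big).$$

Inserting this in Eq. (B1) and choosing $\epsilon=\epsilon_pL^{-1/3}$ proves Eq. (15).
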